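\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\title{Ergodic Coefficients, Dual Seminorms and Optimal Deflation:\\ A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

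\begin{abstract}
De Pasquale, Smith, Bullo and Valcher proved that the $\ell_q$ ergodic coefficient of a matrix equals two dual induced seminorms. They conjectured that, for $n\times n$ stochastic matrices, it also equals the $\ell_p$ optimal deflation, where $1/p+1/q=1$. A counterexample is known for $p=\infty$ and $n=6$.

We determine, for every $p\in[1,\infty]$ and every kernel, whether optimal deflation can be added to their duality theorem as a fourth equal term. In particular, the conjecture holds if and only if $p\in\{1,2\}$, or $n=2$, or $n=3$ and $p>2$. In all other cases it fails for a positive doubly stochastic matrix. The positive part rests on an embedding theorem: for $1<q<2$, every two-dimensional subspace of a quotient of $\ell_q^k$ is isometric to a subspace of $L_q$.
\end{abstract}

\section{Introduction}

\subsection*{Problem description and motivation}
Two classical devices measure how fast a stochastic matrix forgets an initial condition. One is the ergodic coefficient, which goes back to Markov. The other is deflation, in which one subtracts a rank-one matrix and takes a norm.

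For the averaging system $x(k+1)=Ax(k)$, with $A\in\R^{n\times n}$ row-stochastic and $1/p+1/q=1$, they give the rates
\[
\tau_q(A)=\max_{\|z\|_q=1,\ \one^\T z=0}\|A^\T z\|_q,
\qquad
|A|_p=\min_{v\in\R^n}\|A-\one v^\T\|_p .
\]
The main theorem of \cite{DSBV} identifies $\tau_q$ with an induced distance seminorm of $A$ and an induced projection seminorm of $A^\T$. It holds with any $A$-invariant kernel $\K$ in place of $\R\one$. The same paper proves $\tau_q(A)\le|A|_p$ and conjectures equality for all $p$. Equality means that a semicontracting system can be made contracting, at the same rate, by a feedback acting only along the kernel.

The conjecture is true for $p\in\{1,2\}$, and a $6\times6$ matrix refutes it for $p=\infty$ \cite{OLMA}. What happens for the other exponents? In which dimension does the failure begin? For which kernels does the duality theorem extend to optimal deflation?

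\subsection*{Contributions}
Theorem~\ref{thm:main} answers all three questions. Split $\K^\perp$ as finely as possible into subspaces with disjoint supports, called blocks. Then the duality theorem extends to optimal deflation exactly in the following cases.
\begin{center}
\begin{tabular}{l|l}
exponent & necessary and sufficient condition\\ \hline
$p\in\{1,2\}$ & none\\
$1<p<2$ & every block has dimension $1$\\
$2<p<\infty$ & every block has dimension $1$, or $\dim\K^\perp\le2$\\
$p=\infty$ & every block has dimension at most $2$
\end{tabular}
\end{center}
When the condition holds, ergodic coefficient and optimal deflation agree for all rectangular matrices. When it fails, they differ for a square matrix that leaves $\K$ invariant. Corollary~\ref{cor:conj} then decides the conjecture for every pair $(n,p)$.

To our knowledge, the new parts are the necessity of all three conditions, sufficiency for $2<p<\infty$ and $\dim\K^\perp=2$, and the embedding result behind the latter (Theorem~\ref{thm:planar}).

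\subsection*{Literature review}
Ergodic coefficients are surveyed in \cite{IS}. Gaubert and Qu \cite{GQ} studied the duality between averaging and Markov dynamics for operators on cones. Optimal deflation was developed as a convergence tool by Liu et al.\ \cite{LMMAY}, whose formulas cover $p\in\{1,2\}$. Their formula for $p=\infty$ was disproved by Ofir, Liu, Morse and Anderson \cite{OLMA} with the example mentioned above. This is the closest earlier work. For $p=\infty$ the problem is also related to the zonotope containment test of Sadraddini and Tedrake \cite{ST}, which is sufficient but not necessary, and whose loss is bounded in \cite{KSA}.

We treat the question as one of extending operators from a subspace of $\ell_q^n$. If extensions had to take values in that subspace, the answer would follow from Ando's description of contractive projections \cite{Ando}. Here they need not, so the identity map is no obstruction. Sufficiency for $p=\infty$ is essentially classical: it follows from L\'evy's extension theorem \cite{Levy} and the fact that every normed plane embeds isometrically in $L_1$ (see \cite{Lin}). That fact has no analogue in $L_q$ for $1<q<2$, by a result of Dor \cite{Dor}, and Theorem~\ref{thm:planar} is our substitute for it.

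Two techniques are borrowed. Testing operators against quotients of subspaces of $L_q$ is in the tradition of Kwapie\'n \cite{Kw}; see also \cite{dlS}. Inverting the cosine transform by analytic continuation is standard in convex geometry \cite{Kol}.

\subsection*{Paper organization}
Section~\ref{sec:prelim} collects preliminaries and Section~\ref{sec:main} states the classification. Sufficiency is proved in Section~\ref{sec:suff} and necessity in Section~\ref{sec:nec}. Section~\ref{sec:dyn} gives the consequences for dynamical systems, and Section~\ref{sec:concl} lists what remains open. The appendix contains a Fourier computation.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
Scalars are real, and $p,q\in[1,\infty]$ satisfy $1/p+1/q=1$. The kernel $\K$ is a proper subspace of $\R^n$. We put $E=\K^\perp$ and $d=\dim E$, and write $\Pi_\perp$ for the orthogonal projection onto $E$. Without a subscript, $\|\cdot\|$ is the $\ell_q$ norm or the operator norm it induces. A vector $f\neq0$ is \emph{norming} for a linear map $T$ if $\|Tf\|=\|T\|\|f\|$.

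Products, quotients and signs of vectors are taken entrywise, and $f_S$ is $f$ with the entries outside $S$ set to zero. For $1<q<\infty$ and a vector or scalar $f$, let $J(f)=\sgn(f)|f|^{q-1}$. Thus $\nabla\|f\|^q=qJ(f)$.

\subsection{Basic concepts}
The projection and distance seminorms are $\sn{x}_{\proj,q}=\|\Pi_\perp x\|_q$ and $\sn{x}_{\dist,p}=\dist_p(x,\K)$. Each induces a matrix seminorm $\sn{A}=\max\{\sn{Ax}:x\in E,\ \sn{x}\le1\}$.

\begin{definition}[Ergodic coefficient and optimal deflation]
For $A\in\R^{n\times m}$,
\[
\tau_q(\K,A)=\max_{z\in E,\ \|z\|_q=1}\|A^\T z\|_q,
\qquad
|A|_p^\K=\min_{\im R\subseteq\K}\|A-R\|_p .
\]
\end{definition}

\begin{theorem}[Duality of induced seminorms \cite{DSBV}]\label{thm:source}
If $A\in\R^{n\times n}$ and $A\K\subseteq\K$, then
$\tau_q(\K,A)=\sn{A^\T}_{\proj,q}=\sn{A}_{\dist,p}$.
\end{theorem}

\begin{lemma}[Deflation as extension]\label{lem:ext}
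Let $T$ be the restriction of $A^\T$ to $E$. Then $\tau_q(\K,A)=\|T\|$, and $|A|_p^\K$ is the least norm of a linear extension of $T$ to $\R^n$. For square $A$, one has $A\K\subseteq\K$ if and only if $TE\subseteq E$.
\end{lemma}
\begin{proof}
The matrix $B=(A-R)^\T$ agrees with $A^\T$ on $E$ exactly when $\im R\subseteq\K$, and $\|B\|_q=\|A-R\|_p$. The other claims follow from the definitions.
\end{proof}

We call $E$ \emph{self-extensible} if every linear $T:E\to E$ has a linear extension $B:\R^n\to\R^n$ with $\|B\|=\|T\|$.

\begin{definition}[Blocks]
The \emph{blocks} of $E$ are the summands in its finest decomposition as a direct sum of nonzero subspaces with pairwise disjoint supports.
\end{definition}

This decomposition is unique, because the sets $S$ with $f_S\in E$ for all $f\in E$ form a Boolean algebra.

Coordinate projections have norm at most one, so deleting the coordinates that vanish on all of $E$ does not affect the extension problems. In Sections~\ref{sec:suff} and~\ref{sec:nec}, and in the next lemma, we therefore assume that every functional $u_i(f)=f_i$ is nonzero on $E$. Two indices belong to the same \emph{class} if their functionals are proportional. A vector of a subspace $Y\subseteq E$ is \emph{generic in $Y$} if it vanishes only at coordinates where all of $Y$ vanishes. Generic vectors are dense in $Y$.

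\begin{lemma}[Ordinary flats]\label{lem:flats}
Let $d\ge3$.
\begin{enumerate}
\item The zero set of some unit vector $y\in E$ is the union of exactly two classes.
\item The zero set of some unit vector $x\in E$ is a disjoint union $C\cup F$ with the following properties. The set $C$ is a class, the space $P=\{f\in E:f_F=0\}$ has dimension two, and $P$ meets the hyperplane $G=\{f\in E:f_C=0\}$ in $\R x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The classes form a finite spanning set of points in the real projective space of $E^*$, which has dimension at least two. By the Sylvester--Gallai theorem, some line contains exactly two of the points. Take $y$ generic in the annihilator of this line.

Hansen's theorem \cite{Han} states that some hyperplane spanned by points of such a set has all but one of these points in a flat of codimension two. Let $x$ annihilate this hyperplane, let $C$ be the exceptional class, and let $F$ be the union of the other classes in the hyperplane.
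\end{proof}

\section{Ergodic Coefficients and Optimal Deflation}\label{sec:main}

\begin{theorem}[Duality with optimal deflation]\label{thm:main}
For every $p\in[1,\infty]$ and every kernel $\K$, the following statements are equivalent.
\begin{enumerate}
\item $\tau_q(\K,A)=|A|_p^\K$ for all $m$ and all $A\in\R^{n\times m}$.
\item For all $A\in\R^{n\times n}$ with $A\K\subseteq\K$,
\[
\tau_q(\K,A)=\sn{A^\T}_{\proj,q}=\sn{A}_{\dist,p}=|A|_p^\K .
\]
\item At least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $p\in\{1,2\}$;
\item every block of $\K^\perp$ has dimension one;
\item $p>2$ and $\dim\K^\perp\le2$;
\item $p=\infty$ and every block of $\K^\perp$ has dimension at most two.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:source} gives (i)$\Rightarrow$(ii), and Lemma~\ref{lem:suff} gives (iii)$\Rightarrow$(i). By Lemma~\ref{lem:ext}, statement (ii) implies that $E$ is self-extensible. Then (iii) follows from Lemma~\ref{lem:A} if $1<p<2$, from Lemma~\ref{lem:B} if $2<p<\infty$, and from Lemma~\ref{lem:C} if $p=\infty$.
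\end{proof}

\begin{corollary}[Resolution of the deflation conjecture]\label{cor:conj}
Let $n\ge2$ and $\K=\R\one$. The identity $|A|_p=\sn{A}_{\dist,p}$ holds for all row-stochastic $A\in\R^{n\times n}$ if and only if
\[
p\in\{1,2\},\qquad\text{or}\qquad n=2,\qquad\text{or}\qquad n=3\ \text{ and }\ 2<p\le\infty .
\]
Otherwise it fails for a doubly stochastic matrix with positive entries.
\end{corollary}
\begin{proof}
The space $\one^\perp$ is a single block of dimension $n-1$, so the listed cases are those of Theorem~\ref{thm:main}(iii). In any other case, take $A$ violating (ii) and put $A'=\frac1n\one\one^\T+\epsilon\Pi_\perp A$. For small $\epsilon>0$ this matrix is positive and doubly stochastic. Passing from $A$ to $A'$ multiplies both $\tau_q$ and $|\cdot|_p$ by $\epsilon$.
\end{proof}

\begin{example}[A counterexample with three states]
Let $p=4/3$, $q=4$ and
\[
A=\frac13\begin{bmatrix}1&2&0\\0&1&2\\2&0&1\end{bmatrix}.
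\]
On $\one^\perp$ we have $\|z\|_4^4=\frac12\|z\|_2^4$, and $\sqrt3A^\T$ is a rotation. Hence $\tau_4(A)=1/\sqrt3<0.578$. Averaging over cyclic shifts shows that some optimal $v$ is a multiple of $\one$. Testing on $(1,-1,0)^\T$ then gives $|A|_{4/3}\ge\frac13(1+2^{1/3})^{3/4}>0.614$.
\end{example}

\begin{remark}[Size of the gap]
The extension $T\Pi_\perp$ gives $|A|_p^\K\le\|\Pi_\perp\|_q\,\tau_q(\K,A)$. For $\K=\R\one$, the Riesz--Thorin theorem yields
\[
\tau_q(A)\le|A|_p\le(2-2/n)^{|1-2/p|}\,\tau_q(A).
\]
No constant below $2$ works for all $n$ and $p$, by the Hadamard construction familiar from the Jung constant of $\ell_1^n$ \cite{Dol}. Indeed, let $A=(\one\one^\T-2I_4)^{\otimes k}$ and $n=4^k$. Distinct rows are at $\ell_1$ distance $n$, so $\tau_1(A)=n/2$. Each column is at $\ell_1$ distance $n-\sqrt n$ from $\R\one$, so $|A|_\infty\ge n-\sqrt n$. The matrix can be made stochastic as in Corollary~\ref{cor:conj}.
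\end{remark}

\section{Planar Distance Seminorms and Sufficiency}\label{sec:suff}

\subsection{An embedding theorem}
The following result is proved by a maximum principle. At each point, the $q$-th power of a distance seminorm is touched from above, to fourth order, by a function that already has the required form.

\begin{theorem}[Planar distance seminorms embed in $L_q$]\label{thm:planar}
Let $1<q<2$, let $L:\R^2\to\R^k$ be linear, and let $Z\subseteq\R^k$ be a subspace. There is a finite nonnegative measure $\nu$ on the unit circle such that
\begin{equation}\label{eq:rep}
\dist_q(Lu,Z)^q=\int|u^\T z|^q\,d\nu(z)\qquad\text{for all }u\in\R^2 .
\end{equation}
\end{theorem}
\begin{proof}
A seminorm on $\R^2$ with nontrivial kernel is the absolute value of a linear form. So we may assume that $Lu\notin Z$ for $u\ne0$; in particular $k\ge2$. Call a function \emph{representable} if it has the form of the right side of \eqref{eq:rep}. Its integral over the circle is a fixed multiple of the mass of $\nu$. By weak compactness, uniform limits on the circle of representable functions are representable.

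We first smooth the norm. For $\epsilon>0$ and a smooth probability density $\chi$ on $SO(k)$, put
\[
\Phi(w)=\int_{SO(k)}\|Qw\|_q^q\,\chi(Q)\,dQ+\epsilon\|w\|_2^q .
\]
Away from the origin, $\Phi$ is smooth with positive definite Hessian. It is a nonnegative mixture of functions $|a^\T w|^q$. Moreover, $\Phi(w)/\|w\|_q^q\to1$ uniformly as $\epsilon\to0$ and $\chi$ concentrates at the identity. It therefore suffices to represent
\[
F(u)=\min\{\Phi(w):w\in Lu+Z\}.
\]
The minimizer $W(u)$ is unique and homogeneous of degree one. For $u\neq0$ it is nonzero, and it is smooth by the implicit function theorem.

Fix a unit vector $u_0$, and let $W_0$ be the derivative of $W$ at $u_0$. Since $W-L$ takes values in $Z$, so does $W_0-L$. Thus $W_0$ is injective, and $F_0(u)=\Phi(W_0u)$ is representable, smooth on the circle, and at least $F$.

Euler's identity gives $W_0u_0=W(u_0)$, so $W_0u-W(u)=O(\|u-u_0\|_2^2)$. This difference lies in $Z$, and $\nabla\Phi(W(u))$ is orthogonal to $Z$. Taylor's formula at $W(u)$ now gives
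\[
0\le F_0(u)-F(u)=O(\|u-u_0\|_2^4).
\]

Regard $F$ and $F_0$ as $\pi$-periodic functions of the angle, and let $\theta_0$ be the angle of $u_0$. Let $\mathcal S$ be convolution with $|\sin\theta|^q$. By Lemma~\ref{lem:sine} in the appendix,
\[
(\mathcal S^{-1}F)(\theta_0)\ge(\mathcal S^{-1}F_0)(\theta_0)\ge0 .
\]
As $\theta_0$ is arbitrary, $F$ is the image under $\mathcal S$ of a nonnegative function. Hence $F$ is representable.
\end{proof}

\subsection{Kernels with exact deflation}

\begin{lemma}[Sufficiency]\label{lem:suff}
In Theorem~\ref{thm:main}, each of (a)--(d) implies (i).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ext}, we must extend $T=A^\T|_E$ without increasing its norm.

\emph{Case (a).} If $q=\infty$, apply the Hahn--Banach theorem to each coordinate of $T$. If $q=2$, take $T\Pi_\perp$.

\emph{Case (b).} Let $E$ be spanned by disjointly supported unit vectors $x_j$. Choose $\phi_j$ supported in $\supp x_j$ with $\|\phi_j\|_p=\phi_j^\T x_j=1$. Then $\sum_jx_j\phi_j^\T$ is a projection of norm one onto $E$. Compose it with $T$.

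\emph{Case (c).} Both sides of (i) are continuous in $1/p\in[0,1]$, and $d=1$ falls under (b). So assume $1<q<2$ and $d=2$.

Let $B_*$ minimize $\max_{\|x\|=1}\|Bx\|^q$ over the affine space of extensions of $T$. By Danskin's theorem, the subdifferential of this maximum is the convex hull of the gradients at the maximizing $x$. So there are unit norming vectors $x_1,\dots,x_k$ of $B_*$ and convex weights $\lambda_l$ such that $B_*$ also minimizes $\sum_l\lambda_l\|Bx_l\|^q$ over all extensions.

Let $X$ be the matrix with rows $\lambda_l^{1/q}x_l^\T$, and put $N(b)=\dist_q(Xb,X\K)$ for $b\in\R^n$. The rows $b_j$ of an extension range independently over $Ae_j+\K$, and $\sum_l\lambda_l\|Bx_l\|^q=\sum_j\|Xb_j\|^q$. Therefore
\[
\|B_*\|^q=\sum_{j=1}^mN(Ae_j)^q,
\qquad
\sum_{i=1}^nN(e_i)^q\le\sum_{i=1}^n\|Xe_i\|^q=1 .
\]
The value $N(b)$ depends only on $\Pi_\perp b$, which lies in the plane $E$. Theorem~\ref{thm:planar} gives a measure $\nu\ge0$ on $E$ with $N(b)^q=\int|b^\T z|^q\,d\nu(z)$ for all $b$. Hence
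\[
\|B_*\|^q=\int\|A^\T z\|^q\,d\nu
\le\|T\|^q\int\|z\|^q\,d\nu
=\|T\|^q\sum_{i=1}^nN(e_i)^q\le\|T\|^q .
\]

\emph{Case (d).} By (c), the restriction of $T$ to each block extends, with norm at most $\|T\|$, to the coordinate subspace supporting that block. The induced $\ell_1$ norm is the largest norm of a column, so these extensions together have norm at most $\|T\|$.
\end{proof}

\section{Obstructions to Exact Deflation}\label{sec:nec}

\subsection{The range $1<p<2$}
Here $q>2$. The obstruction is that $|t|^q$ has zero curvature at $t=0$.

\begin{lemma}[Necessity for $2<q<\infty$]\label{lem:A}
If $2<q<\infty$ and $E$ is self-extensible, then every block has dimension one.
\end{lemma}
\begin{proof}
If there are exactly $d$ classes, their representatives form a basis of $E^*$. The dual basis has disjoint supports, and we are done. Suppose instead that there are more than $d$ classes. Then there is a class $C$ such that the $u_j$ with $j\notin C$ still span $E^*$.

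Fix $i\in C$ and a unit vector $x$ generic in $\ker u_i$. Its zero set is $C$, so the form $\sum_j|x_j|^{q-2}h_j^2$ is positive definite on $E$. Put $H=\{h\in E:J(x)^\T h=0\}$. For $0<s<1$ and a unit vector $y\in E$, define $T:E\to E$ by
\[
Tx=y,\qquad Th=s\big(h-(J(y)^\T h)\,y\big)\quad(h\in H).
\]

We claim that, for fixed $s$, $\|T\|=1$ whenever $y$ is close enough to $x$. The function $h\mapsto\|x+h\|^q-\|T(x+h)\|^q$ on $H$ vanishes at $0$ together with its gradient. Its Hessian is jointly continuous in $(y,h)$. At $(y,h)=(x,0)$, it is $q(q-1)(1-s^2)$ times the positive definite form above. So $\|Tf\|\le\|f\|$ on a fixed open cone around $\pm x$, for all $y$ near $x$. For $y=x$ we have $Tf=sf+(1-s)(J(x)^\T f)x$, and hence $\|Tf\|<\|f\|$ for $f\notin\R x$. By compactness, this inequality persists outside the cone for $y$ near $x$. The claim follows.

Take such a $y$ with no zero entry, and let $B$ be an extension of $T$ with norm one. The nonnegative function $\|f\|^q-\|Bf\|^q$ on $\R^n$ vanishes at $x$. Since $x_i=0$, its second derivative at $x$ in the direction $e_i$ is
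\[
-q(q-1)\sum_j|y_j|^{q-2}(Be_i)_j^2 .
\]
This must be nonnegative, so $Be_i=0$. For a fixed $z\in E$ with $z_i\ne0$, we obtain
\[
\|Tz\|=\|B(z-z_ie_i)\|\le\|z-z_ie_i\|<\|z\| .
\]
But $Tz\to z$ when first $y\to x$ and then $s\to1$, a contradiction.
\end{proof}

\subsection{The range $2<p<\infty$}
Here $1<q<2$, and $|t|^q$ has infinite curvature at $t=0$. We use this to split one norming direction into four nearby ones.

\begin{lemma}[Necessity for $1<q<2$]\label{lem:B}
If $1<q<2$, $d\ge3$ and $E$ is self-extensible, then every block has dimension one.
\end{lemma}
\begin{proof}
\emph{Step 1: two local expansions.} Take $y$ from Lemma~\ref{lem:flats}(i), with zero set $C_1\cup C_2$. Choose $w_1,w_2\in E$ such that $w_1$ vanishes on $C_2$, $w_2$ vanishes on $C_1$, and $\|(w_k)_{C_k}\|=1$. After subtracting multiples of $y$, we have $J(y)^\T w_k=0$. Write $Wt=t_1w_1+t_2w_2$ and $g_k=J((w_k)_{C_k})$. For some linear map $\Lambda$, as $t\to0$,
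\begin{align}
\|y+Wt\|^q&=1+|t_1|^q+|t_2|^q+O(|t|^2),\label{eq:y1}\\
J(y+Wt)&=J(y)+J(t_1)g_1+J(t_2)g_2+\Lambda t+O(|t|^2).\label{eq:y2}
\end{align}

Next, let $x\in E$ be any unit vector with no zero entry. Put $D=\operatorname{diag}(|x_i|^{q-2})$ and $\langle f,g\rangle_x=f^\T Dg$, with associated norm $|\cdot|$. Let $H=\{h\in E:\langle x,h\rangle_x=0\}$ and $c=q(q-1)/2$. As $h\to0$ in $H$,
\begin{align}
\|x+h\|^q&=1+c|h|^2+O(|h|^3),\label{eq:x1}\\
J(x+h)&=J(x)+(q-1)D\Big(h+\frac{q-2}{2}\,\frac{h^2}{x}\Big)+O(|h|^3).\label{eq:x2}
\end{align}
Fix $h_1,h_2\in H$ orthonormal for $\langle\cdot,\cdot\rangle_x$. Steps 2 and 3 show that
\begin{equation}\label{eq:prod}
h_1h_2/x\in E .
\end{equation}

\emph{Step 2: four norming directions.} Let $\delta>0$ and $\rho=\delta^{2/q}$, so that $\rho=o(\delta)$ as $\delta\to0$. For $a$ in the unit ball of $\R^3$, define a linear map $T:E\to E$ by
\[
T(x+\delta h)=y+\rho\,Wt_a(h)\qquad(h\in H),
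\]
where
\[
t_a(h)=\big(\langle h,h_1\rangle_x+a_1+a_3\langle h,h_2\rangle_x,\ \ \langle h,h_2\rangle_x+a_2\big).
\]
By \eqref{eq:y1} and \eqref{eq:x1}, as $\delta\to0$,
\[
R_{\delta,a}(h):=\frac1{\delta^2}\left(\frac{\|T(x+\delta h)\|^q}{\|x+\delta h\|^q}-1\right)
\longrightarrow R_{0,a}(h):=\|t_a(h)\|^q-c|h|^2 ,
\]
uniformly in $a$ and in bounded $h$.

The maps $T$ converge, uniformly in $a$, to $f\mapsto(J(x)^\T f)y$, whose only norming direction is $x$. So the norming vectors of $T$ are multiples of vectors $x+\delta h$ with $\delta h\to0$. Also $\|T\|\ge J(y)^\T Tx=1$. For these $h$, equations \eqref{eq:y1} and \eqref{eq:x1} therefore give $|h|^2=O((1+|h|)^q)$. Thus they stay bounded.

The function $R_{0,0}$ has exactly four maximizers, namely $r(\sigma_1h_1+\sigma_2h_2)$ for $\sigma\in\{\pm1\}^2$, where $r>0$ maximizes $r^q-cr^2$. Surround them by disjoint closed balls $U_\sigma$. For small $\delta$ and $a$, all maximizers of $R_{\delta,a}$ lie in these balls. Put
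\[
M_\sigma(\delta,a)=\max_{U_\sigma}R_{\delta,a},
\qquad
\Gamma_\delta(a)=\sum_\sigma(\sigma_1,\sigma_2,\sigma_1\sigma_2)\,M_\sigma(\delta,a).
\]
The maps $\Gamma_\delta$ are continuous and converge uniformly to $\Gamma_0$. Since $R_{0,0}$ has a unique maximizer in $U_\sigma$, the envelope theorem gives
\[
M_\sigma(0,a)=\max R_{0,0}+qr^{q-1}(\sigma_1a_1+\sigma_2a_2+r\sigma_1\sigma_2a_3)+o(|a|).
\]
Hence $a^\T\Gamma_0(a)>0$ on every sufficiently small sphere about $0$. For each such sphere and all small $\delta$, Brouwer's theorem gives a zero of $\Gamma_\delta$ inside it. At a zero, the four numbers $M_\sigma$ are equal.

We obtain a sequence $(\delta,a)\to(0,0)$ along which $T$ has four norming vectors $f^\sigma=x+\delta h^\sigma$, with $h^\sigma\to r(\sigma_1h_1+\sigma_2h_2)$.

\emph{Step 3: a linear relation.} Let $B$ extend $T$ with $\|B\|=\|T\|$, and note that $\|T\|\to1$. Each $f^\sigma$ minimizes $\|T\|^q\|f\|^q-\|Bf\|^q$ on $\R^n$, so
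\begin{equation}\label{eq:lagr}
B^\T J(Tf^\sigma)=\|T\|^qJ(f^\sigma).
\end{equation}
Put $t^\sigma=t_a(h^\sigma)$. The four vectors $(1,J(t^\sigma_1),J(t^\sigma_2))\in\R^3$ converge to $(1,r^{q-1}\sigma_1,r^{q-1}\sigma_2)$, and these limits span $\R^3$. So the four vectors satisfy a linear relation with coefficients $\lambda_\sigma\to\sigma_1\sigma_2$.

Let $\bar h=\sum_\sigma\lambda_\sigma h^\sigma\in E$. Since $t_a$ is affine and $\sum_\sigma\lambda_\sigma=0$, we have $\sum_\sigma\lambda_\sigma t^\sigma=O(|\bar h|)$. Moreover, $\sum_\sigma\lambda_\sigma(h^\sigma)^2\to8r^2h_1h_2$. Equations \eqref{eq:y2} and \eqref{eq:x2} give
\begin{align*}
\sum_\sigma\lambda_\sigma J(Tf^\sigma)&=O(\rho|\bar h|+\rho^2),\\
\sum_\sigma\lambda_\sigma J(f^\sigma)&=(q-1)D\Big(\delta\bar h+4(q-2)r^2\delta^2\,\frac{h_1h_2}{x}\Big)+o(\delta^2).
\end{align*}
Combining these with \eqref{eq:lagr} and dividing by $\delta^2$, we find
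\[
\frac{\bar h}{\delta}+4(q-2)r^2\,\frac{h_1h_2}{x}=o\Big(1+\frac{|\bar h|}{\delta}\Big).
\]
So $\bar h/\delta\in E$ is bounded and converges to $4(2-q)r^2h_1h_2/x$. This proves \eqref{eq:prod}.

\emph{Step 4: an algebra.} If $u_i$ vanishes on $H$, then $u_i$ is proportional to $J(x)^\T$ on $E$, so $x$ maximizes $|u_i|$ on the unit sphere of $E$. By strict convexity, only two unit vectors do so. We may therefore choose $x$ so that no $u_i$ vanishes on $H$.

Let $\mathbb E$ denote the mean with respect to the probability vector $|x|^q$, and put $(v,v')=\mathbb E[vv']$. The space $V=\{h/x:h\in H\}$ consists of vectors of mean zero, and $E/x=\R\one\oplus V$. Since $(h/x,h'/x)=\langle h,h'\rangle_x$, statement \eqref{eq:prod} says that $vv'\in V$ whenever $v,v'\in V$ are orthogonal.

Let $\Pi_V$ be the orthogonal projection onto $V$ for this inner product. A bilinear form that vanishes on orthogonal pairs is a multiple of the inner product. Applying this to each coordinate, we find $\gamma\in\R^n$ with
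\begin{equation}\label{eq:alg}
vv'=\Pi_V(vv')+(v,v')\,\gamma\qquad(v,v'\in V).
\end{equation}
Define $k_i\in V$ by $(k_i,v)=v_i$ for all $v\in V$. These vectors span $V$, and they are nonzero by the choice of $x$. The $i$-th coordinate of \eqref{eq:alg} reads
\[
\mathbb E[k_ivv']=(k_i,v)(k_i,v')-\gamma_i(v,v').
\]
Taking $v=k_j$ gives $\Pi_V(k_ik_j)=(k_i,k_j)k_i-\gamma_ik_j$. The left side is symmetric in $i$ and $j$. Hence $\gamma_i=-(k_i,k_j)=\gamma_j$ whenever $k_i$ and $k_j$ are linearly independent. If they are parallel, both are independent of a third $k_l$, because $\dim V\ge2$.

Thus $\gamma$ is constant, and \eqref{eq:alg} shows that $E/x$ is a subalgebra of $\R^n$ containing $\one$. Such an algebra is spanned by the indicator vectors of a partition. So $E$ is spanned by vectors with disjoint supports.
\end{proof}

\subsection{The endpoint $p=\infty$}
Here the unit ball of $E$ is a polytope. We refer to its vertices as the vertices of $E$.

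\begin{lemma}[Necessity for $q=1$]\label{lem:C}
If $q=1$ and $E$ is self-extensible, then every block has dimension at most two.
\end{lemma}
\begin{proof}
Each block is self-extensible: extend a map by zero on the other blocks, extend it to $\R^n$, and compress to the coordinates of the block. So suppose that $E$ is a single block with $d\ge3$.

Take $x,C,F,G,P$ from Lemma~\ref{lem:flats}(ii), and put $S=\supp x$. Then $E=G+P$. The only vectors of $E$ supported in $S$ are multiples of $x$, so $x$ is a vertex.

\emph{Step 1: if $T:E\to G$ has norm one and its norming vertices are exactly $\pm x$ and $\pm x'$, then $x'\in G\cup P$.}

Suppose not, and let $Y=\{f\in E:\supp f\subseteq S\cup\supp x'\}$. Since $x'\notin G$, we have $C\subseteq\supp x'$, so $P\subseteq Y$. Since $x'\in Y\setminus P$, we have $\dim Y\ge3$. Choose $f\in Y$ and $u\in E^*$ with $u(x)=u(x')=0$ and $u(f)=1$. Choose also $w\in E\setminus G$. For small $\epsilon>0$, the map $T'=T+\epsilon u(\cdot)w$ has norm one, as one checks on the finitely many vertices.

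Let $B$ be an extension of $T'$ with norm one. Then
\[
1=\|Bx\|\le\sum_i|x_i|\,\|Be_i\|\le1 ,
\]
so there is no cancellation in any coordinate of $\sum_ix_iBe_i$. As $Bx=Tx$ vanishes on $C$, so does $Be_i$ for every $i\in S$. The same holds for $i\in\supp x'$. Hence $Bf$ vanishes on $C$. This contradicts $Bf=Tf+\epsilon w\notin G$.

\emph{Step 2: if $T:E\to G$ fixes $x$, and its restrictions to $G$ and $P$ have norm one, then $\|T\|=1$.}

Let $Q$ be the convex hull of the tensors $v\otimes\phi$, where $v$ is a vertex of $E$ and $\phi$ is a vertex of the dual unit ball of $G$. Linear maps $T_0:E\to G$ are the linear forms $v\otimes\phi\mapsto\phi(T_0v)$, and $\|T_0\|$ is the maximum of this form on $Q$. Each $v\otimes\phi$ is a vertex of $Q$. Indeed, it is exposed by the rank-one map built from a functional exposing $v$ and a vector exposing $\phi$.

Choose a vertex $\phi$ with $\phi(x)=1$, and let $x'\otimes\phi'$ be adjacent to $x\otimes\phi$ in $Q$. The edge between them is exposed by a map of norm one whose norming vertices are exactly $\pm x$ and $\pm x'$. By Step 1, $x'\in G\cup P$, so $\phi'(Tx')\le1=\phi(Tx)$. A vertex of a polytope with no better neighbor maximizes a linear form. Hence $\|T\|=1$.

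\emph{Step 3: two incompatible projections.} Choose $v\in P$ with $\sgn(x)^\T v=0$ and $\|v_C\|=1$. Then $v_S\ne0$, since otherwise $E=\R v\oplus G$ would be a splitting with disjoint supports.

Choose $z\in G$ with $\sgn(x)^\T z=0$, $\|z\|=1$ and $z_S\ne0$. If there were no such $z$, the $(d-2)$-dimensional space $\{z\in G:\sgn(x)^\T z=0\}$ would be supported in $F$. Together with $P$, it would again split $E$.

For $a\in\R$, write
\[
\|ax+v\|=|a|+1+\alpha(a),\qquad\|ax\pm z\|=|a|+1-\beta_\pm(a).
\]
The function $\alpha$ is continuous and nonnegative, and $\alpha(0)=\|v_S\|>0$. By the triangle inequality, $\beta_\pm$ is nonnegative and nondecreasing in $|a|$ on each half-line. It is positive for $a\neq0$, because the products $x_iz_i$ take both signs. So there is $\epsilon>0$ with $\alpha+\beta_\pm\ge\epsilon$ on $\R$, and therefore
\[
\|ax\pm(1+\epsilon)z\|\le\|ax+v\|\qquad(a\in\R).
\]
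Let $T_\pm$ be the identity on $G$ and send $v$ to $\pm(1+\epsilon)z$. By Step 2, $\|T_\pm\|=1$.

Finally, take $g$ generic in $G$ and so close to $z$ that $\sgn(g)^\T z=1$. The zero set of $g$ is $C$. For small $t>0$,
\[
2\|g\|+2t(1+\epsilon)\le\|T_+(g+tv)\|+\|T_-(g-tv)\|\le\|g+tv\|+\|g-tv\|=2\|g\|+2t ,
\]
a contradiction.
\end{proof}

\section{Semicontracting Dynamical Systems}\label{sec:dyn}
The classification tells us when feedback along the kernel turns semicontraction into contraction with no loss of rate. Let $\mu_p(M)$ and $\mu_{\dist,p}(M)$ be the right derivatives at $h=0$ of $\|I+hM\|_p$ and $\sn{I+hM}_{\dist,p}$.

\begin{corollary}[Contraction by feedback along the kernel]
Suppose that condition (iii) of Theorem~\ref{thm:main} holds.
\begin{enumerate}
\item Let $x(k+1)=A(k)x(k)$, where $A(k)\K\subseteq\K$ and $\sn{A(k)}_{\dist,p}\le\rho$. There are matrices $R(k)$ with image in $\K$ such that the solution of
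\[
y(k+1)=(A(k)-R(k))y(k),\qquad y(0)=x(0),
\]
satisfies $x(k)-y(k)\in\K$ and $\|y(k)\|_p\le\rho^k\|y(0)\|_p$.
\item If $M\K\subseteq\K$, then $\mu_{\dist,p}(M)=\inf_{\im R\subseteq\K}\mu_p(M-R)$.
\end{enumerate}
If the condition fails, some $A$ with $A\K\subseteq\K$ satisfies $\sn{A}_{\dist,p}<1<\|A-R\|_p$ for every $R$ with image in $\K$.
\end{corollary}
\begin{proof}
For (i), let $R(k)$ attain $|A(k)|_p^\K$ and use induction on $k$.

For (ii), the inequality $\sn{I+hM}_{\dist,p}\le\|I+h(M-R)\|_p$ gives $\mu_{\dist,p}(M)\le\mu_p(M-R)$. By Theorem~\ref{thm:main}, for each $h>0$ the first inequality is an equality for some $R_h$. Convexity of the norm gives $\mu_p(M-R_h)\le(\sn{I+hM}_{\dist,p}-1)/h$. Now let $h\to0$.

For the last claim, rescale a matrix that violates Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Conclusions}\label{sec:concl}
We have found all exponents and kernels for which optimal deflation coincides with the ergodic coefficient and its two dual seminorms. This decides the conjecture of \cite{DSBV} for every dimension and exponent. Two questions are not settled here. One is the largest ratio $|A|_p/\tau_q(A)$ for given $n$ and $p$ when equality fails. The other is whether the identity for logarithmic seminorms holds for kernels beyond those of Theorem~\ref{thm:main}.

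\appendix
\section{The Inverse Sine Transform}
For a $\pi$-periodic function $g$, let $(\mathcal Sg)(\theta)=\int_0^\pi|\sin(\theta-\alpha)|^qg(\alpha)\,d\alpha$. Define $\mathcal S\nu$ in the same way for a finite measure $\nu$ on $\R/\pi\mathbb Z$.

\begin{lemma}[Sign of the inverse transform]\label{lem:sine}
Let $1<q<2$. Then $\mathcal S$ is a bijection on smooth $\pi$-periodic functions. For every such function $G$:
\begin{enumerate}
\item if $G=\mathcal S\nu$ with $\nu\ge0$, then $\mathcal S^{-1}G\ge0$;
\item if $G\ge0$ and $G(\theta)=O((\theta-\theta_0)^4)$ near $\theta_0$, then $(\mathcal S^{-1}G)(\theta_0)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\operatorname{Re}\lambda>-1$, put $a_k(\lambda)=\int_0^\pi\sin^\lambda\theta\,\cos(2k\theta)\,d\theta$. Integrating the derivative of $\sin^{\lambda+1}\theta\,\cos((2j+1)\theta)$ gives $(j+1+\lambda/2)a_{j+1}=(j-\lambda/2)a_j$. Hence
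\[
a_k(\lambda)=\frac{\sqrt\pi\,\Gamma(\frac{\lambda+1}2)}{\Gamma(\frac\lambda2+1)}
\prod_{j=0}^{|k|-1}\frac{j-\lambda/2}{j+1+\lambda/2}.
\]
This formula continues $a_k$ holomorphically to the complement of the negative integers. There $a_k(\lambda)$ grows at most polynomially in $k$, locally uniformly in $\lambda$, because the factors are $1+O(1/j)$.

Replacing $\lambda$ by $-\lambda-2$ inverts each factor of the product. So $a_k(q)\,a_k(-q-2)=-\kappa$ is independent of $k$. Since $\Gamma(-\frac{q+1}2)>0>\Gamma(-\frac q2)$, we have $\kappa>0$.

The operator $\mathcal S$ multiplies $e^{2ik\theta}$ by $a_k(q)$. These multipliers and their reciprocals grow at most polynomially, so $\mathcal S$ is a bijection on smooth functions. In (i), $\nu$ and $\mathcal S^{-1}G$ have the same Fourier coefficients, so $\mathcal S^{-1}G$ is the density of $\nu$.

For (ii), write $G=\sum_k\hat G_ke^{2ik\theta}$. For $\operatorname{Re}\lambda>-1$,
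\[
\int_0^\pi G(\theta)\,|\sin(\theta-\theta_0)|^\lambda\,d\theta=\sum_ka_k(\lambda)\hat G_ke^{2ik\theta_0}.
\]
Both sides are holomorphic on the connected set $\{\operatorname{Re}\lambda>-5\}\setminus\{-1,-2,-3,-4\}$, so they agree there. At $\lambda=-q-2$, the left side is nonnegative and the right side is $-\kappa(\mathcal S^{-1}G)(\theta_0)$.
\end{proof}

\end{document}
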